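\documentclass{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\newcommand{\pr}[1]{\textup{\textsc{#1}}}

\title{Honest-Majority Computation with Linear Communication:\\ $\log\log n$ Extra Rounds Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of $n$ parties, fewer than half of them corrupt, wants to evaluate an arithmetic circuit of depth $D$ with statistical security and guaranteed output delivery. The best known protocols either send $O(n)$ field elements per gate and take $O(D+n^2)$ rounds, or take $O(D)$ rounds and send $O(n^3)$ elements per gate. It has been open whether one protocol can have both linear communication and $O(D)$ rounds.

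We show that no protocol can, and we determine the tradeoff. For $2\le a\le n$ and large fields, we give a protocol with amortized cost $O(an)$ per gate and $O(D+1+\log\log_a n)$ rounds. For $n=2t+1$ parties with $t$ corrupt, we prove that this cost requires $\Omega(\log\log_a n)$ rounds, already for circuits of depth one and for verifiable secret sharing. In particular, the round overhead of linear communication is $\Theta(\log\log n)$.
\end{abstract}

\section{Introduction}

How long can a dishonest minority delay a secure computation? If the parties may abort when they notice cheating, then $O(n)$ field elements per gate and a constant number of rounds per layer suffice~\cite{GIPST}. Goyal, Song and Zhu~\cite{GSZ} showed that the same communication suffices to guarantee an output. Their protocol repeats part of its work each time two parties accuse each other, which can add order $n^2$ rounds. Agarwal, Bienstock, Damg{\aa}rd and Escudero~\cite{ABDE} avoid this delay, at a cost of $O(n^3)$ elements per gate.

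We reduce the delay at linear communication from $O(n^2)$ to $O(\log\log n)$ rounds, and prove that this is optimal.

\paragraph{Problem Overview} There are $n$ parties, connected by private channels and a broadcast channel, with no trusted setup. An unbounded adversary controls $t<n/2$ of them. The parties must evaluate a circuit $C$ over a finite field $\F$. Every honest party must receive its output, and the adversary must learn only the outputs of the corrupt parties. We write $|C|$ for the number of gates, including input and output gates, and $D$ for the multiplicative depth. The \emph{cost} of a protocol is the amount that honest parties send, where a broadcast symbol counts $n$ times.

\paragraph{Our Results} We prove the following two theorems.

\begin{theorem}\label{thm:upper}
Let $t<n/2$, $2\le a\le n$ and $|\F|\ge 2^\kappa$. Every circuit $C$ over $\F$ has a polynomial-time protocol with error $\poly(n,\kappa,|C|)\,2^{-\kappa}$ that takes $O(D+1+\log\log_a n)$ rounds and costs
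\[
O(an|C|)+(D+1)\,\poly(n,\kappa)
\]
field elements.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $c$ such that the following hold for all $n=2t+1\ge3$ and $a\ge1$.
\begin{enumerate}
\item For every field with $|\F|>n$ and every $L\ge2n^2$, there is a circuit $C$ of depth one and size $\Theta(n^2L)$ such that every $r$-round protocol for $C$ with error at most $1/100$ and cost at most $an|C|$ elements has $(cra)^{3^r}>n$.
\item The same inequality holds for every verifiable secret sharing scheme for $m\ge n$ bits, with error at most $1/100$, whose sharing phase takes $r$ rounds and costs at most $anm$ bits.
\end{enumerate}
\end{theorem}

For $a\ge2$, the inequality gives $r3^r=\Omega(\log_a n)$, and so $r=\Omega(1+\log\log_a n)$. Since $L$ is arbitrary, an additive cost of $\poly(n,\kappa)$ does not affect this conclusion. Thus the theorems match for circuits of constant depth. A cost of $O(n)$ per gate takes $\Theta(\log\log n)$ rounds, and so does a cost of $n\,\poly(\log n)$. A cost of $n^{1+\epsilon}$ per gate takes $\Theta(\log(1/\epsilon))$ rounds, for $1/\log n\le\epsilon\le1/2$.

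\subsection{Related Work}

Rabin and Ben-Or~\cite{RB} proved that an honest majority and a broadcast channel suffice for statistically secure computation. Cramer et al.~\cite{CDDHR} gave a more efficient protocol. Beerliov\'a-Trub\'iniov\'a and Hirt~\cite{BH} introduced dispute control, and Ben-Sasson, Fehr and Ostrovsky~\cite{BFO} used it to obtain nearly linear communication. This line of work led to the linear bound of~\cite{GSZ}.

The results closest to ours are those of~\cite{GSZ} and~\cite{ABDE}, which Li and Song~\cite{LS} list in 2026 as the best known at the two ends of the tradeoff. Theorem~\ref{thm:upper} improves the $O(D+n^2)$ rounds of the first to $O(D+\log\log n)$. It improves the $O(n^3)$ cost per gate of the second to $O(n^{1+\epsilon})$, for any constant $\epsilon>0$.

Linear communication and $O(D)$ rounds are compatible in other models. Abraham et al.~\cite{AAPP} achieve both when $t<n/3$. Escudero and Fehr~\cite{EF} do so for $t<n/2$ with trusted preprocessing. Li and Song~\cite{LS} obtain constant rounds with a random oracle.

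Damg{\aa}rd, Larsen and Nielsen~\cite{DLN} proved that some circuits need $\Omega(n)$ communication per gate when $n=2t+1$; see also~\cite{DLS}. Their bound holds for any number of rounds. Ours is superlinear when rounds are few. Like theirs, it examines one party placed between two coalitions of size $t$. It also uses the idea that conditioning on a few variables makes the rest nearly independent, as in correlation rounding~\cite{RT}.

Our protocol uses many known tools: polynomial and packed secret sharing~\cite{Shamir,FY}, player elimination~\cite{HMP}, information dispersal~\cite{Rabin}, multiplication triples~\cite{Beaver}, and short tags on long vectors of shares~\cite{BFO}. We credit the others where they appear.

\subsection{Formal Model}

Communication proceeds in synchronous rounds. The parties have independent, finite random tapes. The adversary chooses whom to corrupt at the start. In each round it may see its incoming messages before sending its own.

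\paragraph{Secure Computation} A circuit has affine gates and multiplication gates of fan-in two. Each input or output gate belongs to one party. In the ideal process, a simulator chooses the corrupt parties' inputs and learns their outputs, and all honest parties receive their outputs. A protocol has \emph{error} $\varepsilon$ if every adversary has a simulator such that, on all inputs, the adversary's view and the honest outputs are jointly within statistical distance $\varepsilon$ of their ideal counterparts. The lower bound allows inefficient simulators, and needs only a bound on the expected cost against each adversary.

\paragraph{Verifiable Secret Sharing} Here a dealer holds a secret, and there is a sharing phase followed by a reconstruction phase. Error $\varepsilon$ means three things. If the dealer is honest, the adversary's views of the sharing phase for any two secrets are $\varepsilon$-close. If the dealer is honest, the honest parties reconstruct its secret with probability at least $1-\varepsilon$. For any dealer, the honest views of the sharing phase determine a value that the honest parties reconstruct with probability at least $1-\varepsilon$.

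\subsection{Overview of Our Result}

\paragraph{Challenges} Suppose that two large groups of parties accuse each other of losing messages. Either group may be the honest one, so data must pass through the $N$ parties in the middle. The adversary can shrink the middle in every round. However, a smaller middle can afford more redundancy, namely a factor $B=an/N$. We show that stopping progress requires shrinking the middle by a power of $B$, and also that some power of $B$ is enough. Hence $B$ grows doubly exponentially from $a$ to about $n$. This explains the term $\log\log_a n$ in both theorems.

A second challenge is that one cheater can spoil a multiplication, and removing cheaters one at a time is too slow. After $k$ removals, the honest majority has a margin of order $k$. We use this margin twice, for two levels of packing, and spend the savings on tolerating about $k^{3/2}$ new cheaters. So the margin also grows doubly exponentially.

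\subsection{Paper Organization}

Section~\ref{s:share} gives an algorithm for sharing long secrets, and Section~\ref{s:shareA} analyzes it. Sections~\ref{s:circ} and~\ref{s:circA} extend it to circuits and prove Theorem~\ref{thm:upper}. Section~\ref{s:lower} proves Theorem~\ref{thm:lower} and can be read on its own. Sections~\ref{s:remarks} and~\ref{s:conc} discuss the scope of the results and what remains open.

\section{Secret Sharing - Algorithm}\label{s:share}

\subsection{Overview, Notation and Definitions}

We identify the parties with distinct nonzero field elements, and fix further distinct nonzero elements $z_1,\dots,z_n$. We may assume that $2^\kappa$ exceeds any fixed polynomial in $n$, $\kappa$ and $|C|$ that we need, since otherwise the error bound is vacuous. Missing or malformed messages are read as zero.

\paragraph{Epochs} The algorithm runs in \emph{epochs}. Each has a public \emph{committee} $P$ of $N=2e+1$ \emph{members} and a public integer $k\ge1$ such that
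\begin{equation}\label{e:inv}
\text{at most $e+1-k$ members are corrupt.}
\end{equation}
The first committee is any set of $2t+1$ parties, with $k=1$. If $e=0$, the only member is honest and does the whole computation as a trusted party. So assume $e\ge1$, and set
\[
B=\frac{an}{N},\qquad g=\left\lceil\frac{N}{4B^{1/4}}\right\rceil,\qquad K=\frac Ng\le4B^{1/4}.
\]
An epoch may end in a \emph{restart}. This discards all of its data and begins a new epoch with a smaller committee. During an epoch, a party may be publicly marked as \emph{exposed}. Exposed members stay on the committee until a restart removes them.

\paragraph{Tags and Sharings} All data are matrices with $\ell$ columns, where $\ell=\poly(n,\kappa)$ is fixed in Section~\ref{s:together}. The \emph{size} of a matrix is its number of entries. We pad with extra rows whenever divisibility requires it. Polynomials may have matrix coefficients.

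A small amount of work is done by a \emph{referee}, defined below. In each epoch it draws a secret uniform column vector $\rho\in\F^\ell$. A matrix $w$ is \emph{tagged} if the referee stores $w\rho$. A \emph{sharing} is a polynomial $f$ of degree at most $e$ such that each honest member $j$ holds $f(j)$, and the referee stores the polynomial $f(X)\rho$. Thus every value of $f$ is tagged. Tagged matrices and sharings are closed under public linear combinations, and under selecting or stacking rows.

\subsection{Helper Functions}

\paragraph{The Referee} We use the classical feasibility theorem in the following form; see~\cite{CDN} for a textbook treatment.

\begin{theorem}[\cite{RB,CDDHR}]\label{thm:ref}
Let $t<n/2$ and $|\F|\ge2^\kappa>n$. There is a $Q=\poly(n,\kappa)$ such that the parties can emulate, with guaranteed output and straight-line simulation, a trusted party that stores field elements and has these operations: take an input from a party, draw a random element, multiply two stored elements, and reveal a stored element to one party or to all. Any number of operations can run in parallel in $O(1)$ rounds. Each costs at most $Q$ elements and adds at most $Q2^{-\kappa}$ to the error. Public affine combinations of stored elements need no communication.
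\end{theorem}

This trusted party is the referee. It can publicly \emph{test} whether a stored vector is zero, by revealing its inner product with a secret random vector. The result is zero or uniform, so up to error $1/|\F|$ we may treat a test as revealing only its outcome.

\paragraph{Fingerprints} To draw a \emph{fingerprint} $\chi$, the referee announces $2n+1$ random elements. For a matrix with entries $w_1,\dots,w_M$, the vector $\chi(w)$ lists the values of $\sum_iw_iX^i$ at these elements. The map $\chi$ is linear. If $w\ne0$ is fixed beforehand, then
\begin{equation}\label{e:fp}
\Pr[\chi(w)=0]\le(M/|\F|)^{2n+1}.
\end{equation}

In the next three functions, $w$ is a tagged matrix that party $p$ knows if it is honest.

\paragraph{\pr{Read}} This lets the referee store a public linear function $\mathrm{trace}(U^\top w)$. Party $p$ inputs the $\ell\times\ell$ matrix $Y=U^\top w$. The referee tests $Y\rho=U^\top(w\rho)$ and stores $\mathrm{trace}(Y)$.

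\paragraph{\pr{Send}} This gives a party $p'$ the image $v$ of $w$ under a public affine map. First $p$ sends $v$ to $p'$. The referee then draws $\chi$, uses \pr{Read} to get the true $\chi(v)$ from $p$, and reveals it to $p'$. Party $p'$ accepts if the reads passed and the fingerprint matches its message.

\paragraph{\pr{Prove}} This checks that a stored value equals $\langle v,v'\rangle$, where $v,v'$ are images of $w$ under public linear maps. It is the inner product protocol of~\cite{AW}, used as in~\cite{BBCGI}. Cut $v$ and $v'$ into blocks of length $\ell^3$. View the $i$th blocks as the values, at $\ell^3$ fixed points, of polynomials $\phi_i,\phi_i'$ of degree less than $\ell^3$. Party $p$ inputs $\psi=\sum_i\phi_i\phi_i'$. The referee announces a random $\zeta$ and reads all $\phi_i(\zeta),\phi'_i(\zeta)$. It tests that $\psi(\zeta)=\sum_i\phi_i(\zeta)\phi'_i(\zeta)$, and that the sum of $\psi$ over the fixed points is the stored value.

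\paragraph{\pr{Audit}} Here $p$ knows a polynomial $f$ of degree less than $b$, which need not be tagged. The referee holds \emph{claims} of the form $y=f(j)\theta$, with $y$ and $\theta\in\F^\ell$ stored. It gives $p$ a fresh random matrix $\sigma$ with $n+1$ rows. Party $p$ inputs $\Psi=\sigma f$, as a polynomial of degree less than $b$. The referee tests $\sigma y=\Psi(j)\theta$ for each claim. Member $j$ \emph{passes} if all claims about $j$ do.

\subsection{Algorithm}

The referee must obtain $f(X)\rho$ without seeing $f$ or revealing $\rho$. It shares its query among the members, as in private information retrieval~\cite{CGKS}. It also queries a secret multiple of $\rho$, which acts as an algebraic manipulation detection code~\cite{AMD}. Below, $\Theta$ is a list of stored vectors, called \emph{keys}, which always includes $\rho$.

\paragraph{$\pr{Probe}(p,f,b,\Theta)$} Party $p$ knows $f$, of degree less than $b\le e+1$.
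\begin{enumerate}
\item Party $p$ sends $f(j)$ to each member $j$. Let $w_j$ be what $j$ receives.
\item For each $\theta\in\Theta$ and $z\in\{z_1,\dots,z_b\}$, the referee draws a scalar $\Delta$. It draws \emph{query polynomials} $q,q'$ of degree at most $e$, uniformly subject to $q(z)=\theta$ and $q'(z)=\Delta\theta$. Member $j$ is given $q(j),q'(j)$ and inputs the \emph{answers} $w_jq(j)$ and $w_jq'(j)$.
\item Party $p$ audits the claims that the answers are $f(j)q(j)$ and $f(j)q'(j)$.
\end{enumerate}

\paragraph{$\pr{Combine}(S)$} This follows a \pr{Probe}, and $S$ is a set of $b+e$ members. For each $(\theta,z)$, let $\lambda_j$ be the Lagrange coefficients from $S$ to $z$. Let $u$ and $u'$ be the sums, with weights $\lambda_j$, of the answers to $q$ and to $q'$. The referee tests $u'=\Delta u$. If all tests pass, then for each $\theta$ it interpolates the $b$ values $u$ to a polynomial of degree less than $b$.

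\medskip
The next procedure moves data that need not stay secret, through two layers of relays.

\paragraph{$\pr{Publish}(p,p',w,\Theta)$}
\begin{enumerate}
\item Party $p$ cuts $w$ into $g$ blocks of rows, which form the coefficients of a polynomial $W$. It sends $W(i)$ to each member $i$.
\item Each member $i$ turns what it received into a polynomial $f_i$ in the same way, and runs $\pr{Probe}(i,f_i,g,\Theta)$. If $j\ne i$ fails this audit, then $\{i,j\}$ is a \emph{dispute}.
\item If at least $g+e$ members pass the audit of $i$, run $\pr{Combine}(S_i)$ on the set $S_i$ of the first $g+e$. If this passes, $i$ is \emph{ready}. The referee then stacks the coefficients of the polynomial for $\theta$ into a vector $y_{i,\theta}$.
\item Party $p$ audits the claims $y_{i,\theta}=W(i)\theta$ for the ready members.
\item Suppose fewer than $g$ of them pass. If there are $e-g+2$ disjoint disputes, remove their members from $P$ and restart with the same $k$. We call this a \emph{dispute restart}. Otherwise expose $p$ and stop.
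\item Take the first $g$ members $i$ that pass. For each, every $j\in S_i$ uses \pr{Send} to give $f_i(j)$ to $p'$, with the tags from step 3. Party $p'$ interpolates each $f_i$ from accepted values, then interpolates $W$ and recovers $w$. In the same way the referee recovers $w\theta$ from the $y_{i,\theta}$.
\end{enumerate}

\paragraph{$\pr{Share}(p,f)$} The dealer $p$ need not be a member.
\begin{enumerate}
\item Run $\pr{Probe}(p,f,e+1,\{\rho\})$.
\item For each $j$ that fails the audit, run $\pr{Publish}(p,j,f(j),\Theta_j)$. Here $\Theta_j$ consists of $\rho$ and the query values given to $j$ in step 1. The delivered matrix replaces $w_j$, and the referee's products replace the answers of $j$.
\item Run $\pr{Combine}(P)$, and expose $p$ if it fails.
\end{enumerate}
If $p$ is exposed during the call, the result is the zero sharing.

\section{Secret Sharing - Analysis}\label{s:shareA}

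Several proofs below name a \emph{bad event}, in which a random check misses an error. Each has probability at most $\poly(n,\kappa,|C|)/|\F|$, given the past. The lemmas describe the execution up to the first bad event. We add the probabilities in Section~\ref{s:together}.

\subsection{Hidden Values}

Fix a set $P^*$ of $e$ members that contains all corrupt members. A query polynomial is determined by its prescribed value and its values on $P^*$. The latter are fresh and uniform. Call the following values \emph{hidden}: $\rho$, every $\Delta$, the query values at honest members of $P^*$, and every $\sigma$ given to an honest party. The keys $\rho'$ given to honest parties in Section~\ref{s:circ} are also hidden.

In the \emph{formal execution}, the entries of hidden values are indeterminates. A test passes if the tested polynomial is identically zero. A value is \emph{constant} if it involves no indeterminate. Honest parties use hidden values only to compute inputs to the referee. Therefore all messages between parties are constant, as is everything the adversary sees or supplies.

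\begin{lemma}\label{l:formal}
The actual and formal executions can be coupled so that they differ with probability at most $4/|\F|$ times the number of tests.
\end{lemma}
\begin{proof}
Run the formal execution, and then substitute independent uniform values for the indeterminates. This reproduces the actual execution unless a nonzero tested polynomial vanishes. Query values have degree at most $2$ in \pr{Share} and at most $3$ in \pr{Publish}, so every tested polynomial has degree at most $4$. Now apply the Schwartz--Zippel lemma.
\end{proof}

From now on we study the formal execution.

\subsection{Correctness}

\begin{lemma}\label{l:help}
An honest party passes \pr{Read} and \pr{Send}, and passes \pr{Prove} on a true statement. For any party, a value or statement that passes is correct.
\end{lemma}
\begin{proof}
The first claim is immediate. The test in \pr{Read} says that the constant matrix $Y-U^\top w$ annihilates $\rho$, so this matrix is zero. In \pr{Send}, a wrong message with the right fingerprint is a bad event, by~\eqref{e:fp}. In \pr{Prove}, a false statement requires a wrong $\psi$. The bad event that it is correct at $\zeta$ has probability at most $2\ell^3/|\F|$.
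\end{proof}

\begin{lemma}\label{l:audit}
If $p$ is honest, a claim passes its audit exactly when it is true. For any $p$, the matrices of the honest members that pass the audit in \pr{Probe} lie on a polynomial of degree less than $b$.
\end{lemma}
\begin{proof}
For honest $p$, the test is $\sigma(y-f(j)\theta)=0$, and $\sigma$ consists of fresh indeterminates. This proves both claims in that case.

Let $p$ be corrupt, and let $j$ be honest and pass. Then the constant matrix $\sigma w_j-\Psi(j)$ annihilates $q(j)$, where $q$ is a query polynomial for $\rho$. The entries of $q(j)$ are nonconstant affine functions of disjoint sets of indeterminates. Hence $\sigma w_j=\Psi(j)$.

Now take any set of honest members whose matrices lie on no polynomial of degree less than $b$. Some parity check for such polynomials maps these matrices to a matrix $E\ne0$, fixed before $\sigma$ is drawn. If the whole set passes, then $\sigma E=0$. Over all sets, this bad event has probability at most $2^n|\F|^{-n-1}\le1/|\F|$.
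\end{proof}

\begin{lemma}\label{l:combine}
Consider $\pr{Combine}(S)$. Suppose the answers of each honest $j\in S$ are computed from a constant matrix $w_j$, and the other answers are constant.
\begin{enumerate}
\item If all answers are computed from the values of one polynomial of degree less than $b$, the tests pass.
\item If the honest $w_j$ lie on a polynomial $f$ of degree less than $b$ and the tests pass, the referee obtains $f(X)\theta$ for every key $\theta$.
\item If the tests pass in step 3 of \pr{Share}, the honest $w_j$ lie on a polynomial of degree at most $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\deg f<b$, then $\deg fq<b+e$, so $\sum_{j\in S}\lambda_jf(j)q(j)=f(z)\theta$. The same sum for $q'$ is $\Delta f(z)\theta$. This proves (1).

For (2), the query values of corrupt members are constant. So $u=f(z)\theta+E$ and $u'=\Delta f(z)\theta+E'$ for constants $E,E'$. The test gives $E'=\Delta E$, which forces $E=0$.

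For (3), let $f$ interpolate the $w_j$ at the $e+1$ members outside $P^*$. Take an honest $i\in P^*$ and one pair $q,q'$, with its point $z$. Let $L_i$ be the polynomial of degree at most $e$ that is $1$ at $i$ and $0$ on the rest of $P^*\cup\{z\}$. The indeterminates $q(i)$ do not occur in $u'$. So their coefficient in $u$ must vanish:
\[
\sum_{j\text{ honest}}\lambda_jL_i(j)w_j=0.
\]
Also $\sum_{j\in P}\lambda_jL_i(j)f(j)=L_i(z)f(z)=0$. Subtracting gives $\lambda_i(w_i-f(i))=0$. Since $z\notin P$, we have $\lambda_i\ne0$.
\end{proof}

\begin{lemma}\label{l:publish}
A call to \pr{Publish} has one of the following outcomes.
\begin{enumerate}
\item There is a dispute restart. It preserves~\eqref{e:inv}, and the new committee has fewer than $N/(2B^{1/4})$ members.
\item Party $p$ is corrupt and is exposed.
\item There is a constant matrix $w^*$, equal to $w$ if $p$ is honest, such that the referee obtains $w^*\theta$ for all $\theta\in\Theta$, and $p'$ obtains $w^*$ if it is honest.
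\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:audit}, every dispute contains a corrupt member. Removing one dispute lowers $e$ by one and the number of corrupt members by at least one, so~\eqref{e:inv} is preserved. The new size is $2g-3<N/(2B^{1/4})$.

Suppose $p$ is honest and fewer than $g$ members pass step 4. An honest $i$ whose audit is passed by $g+e$ members is ready and passes step 4, by Lemmas~\ref{l:audit} and~\ref{l:combine}. So at least $(e+1)-(g-1)=e-g+2$ honest members have audits passed by at most $g+e-1$ members. Each of them is in dispute with at least $N-(g+e-1)=e-g+2$ members, all corrupt. A greedy choice gives $e-g+2$ disjoint disputes. Thus an honest $p$ is never exposed.

Finally, suppose step 6 is reached. For a ready $i$, the set $S_i$ has at least $g$ honest members. By Lemma~\ref{l:audit}, their matrices lie on a unique polynomial $f_i^*$ of degree less than $g$. By Lemma~\ref{l:combine}, the referee holds $f_i^*(X)\theta$ for every key. By Lemma~\ref{l:help}, an honest $p'$ recovers $f_i^*$. The referee and $p'$ then apply the same linear map to the $g$ chosen polynomials, and this defines $w^*$. If $p$ is honest, its audit with key $\rho$ shows that the stacked coefficients of $f_i^*$ equal $W(i)$. So $w^*=w$.
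\end{proof}

\begin{lemma}\label{l:share}
Unless there is a restart, $\pr{Share}(p,f)$ produces a sharing. If $p$ is honest, then this sharing is $f$, party $p$ is not exposed, and only values at corrupt members are passed to \pr{Publish}.
\end{lemma}
\begin{proof}
If step 3 is reached, the hypothesis of Lemma~\ref{l:combine} holds by Lemma~\ref{l:publish}. Parts (3) and (2) of Lemma~\ref{l:combine} give the first claim. If $p$ is honest, all honest members pass its audit. After step 2, all answers agree with $f$, so part (1) applies.
\end{proof}

\subsection{Cost}

We call messages outside the emulation of the referee \emph{direct}.

\begin{lemma}\label{l:cost}
All procedures above take $O(1)$ rounds. For matrices of size $M$, the direct cost is $O(K^2M)$ for \pr{Publish} and $O(NK^2M)$ for \pr{Share}, plus $\poly(n)\ell$ for padding. \pr{Read} and \pr{Send} use $\poly(n)\ell^2$ referee operations. Every other procedure uses $\poly(n)(M/\ell+\ell^3)$ on data of size $M$.
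\end{lemma}
\begin{proof}
Steps 1, 2 and 6 of \pr{Publish} send at most $NM/g$, $N^2M/g^2$ and $NM/g$ elements. \pr{Share} makes at most $N$ such calls, in parallel. There are $\poly(n)$ queries, each of length $\ell$ and with answers of length at most $M/\ell$, up to padding. In \pr{Read}, computing $U^\top(w\rho)$ is free. \pr{Prove} makes $O(M/\ell^3+1)$ reads and takes an input of length $O(\ell^3)$.
\end{proof}

\section{General Circuits - Algorithm}\label{s:circ}

An epoch shares the inputs and prepares one multiplication triple per gate. The circuit is evaluated only after an epoch finishes without a restart.

\subsection{Helper Functions}

The functions \pr{Rand} and \pr{OpenAll} follow Damg{\aa}rd and Nielsen~\cite{DN}.

\paragraph{\pr{Rand}} This produces random tuples of sharings whose values satisfy given homogeneous linear equations. Each member shares a uniform such tuple. The referee tests the equations on the tags. If a test fails or the dealer is exposed, its tuple is replaced by zero. Multiplying the $N$ tuples by an $(e+1)\times N$ Vandermonde matrix gives $e+1$ output tuples.

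\paragraph{\pr{Open} and \pr{Reveal}} To \pr{Open} a sharing $f$ to $p$, each member $j$ uses \pr{Send} to give $f(j)$ to $p$, who interpolates the accepted values. To \pr{Reveal} $f$ on a set $Z$, take a fresh sharing $R$ from \pr{Rand} with $R|_Z=0$, and open $f+R$. Both apply equally to affine combinations of entries of sharings.

\paragraph{\pr{OpenAll}} This gives all $n$ parties the values at $0$ of a list of such combinations. Cut the list into $e+1$ equal parts $f_0,\dots,f_e$. Open $f^{(i)}=\sum_hi^hf_h$ to member $i$, who sends $f^{(i)}(0)$ to everyone. The referee draws $\chi$ and reads $\chi(f^{(i)}(j))$ from each $j$. It interpolates from successful reads and announces $\chi(f^{(i)}(0))$. Each party decodes from $e+1$ messages that match.

\paragraph{$\pr{Sign}(p,p',w)$} This is a form of information checking~\cite{RB}. Party $p$ sends $w$ to $p'$. The referee gives $p$ a fresh key $\rho'$, and $p$ inputs $w\rho'$. The referee draws $\chi$ and reads $\chi(w)$ from $p'$, using this key and tag. If that fails, run $\pr{Publish}(p,p',w,\{\rho\})$ and use the resulting matrix and tag instead. If this exposes $p$, use the zero matrix.

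\subsection{Algorithm}

Set
\[
s=\min\left\{\lceil e/4\rceil,\ \lceil k^{3/2}B^{1/4}\rceil\right\},\qquad d=e+2-2s .
\]
Note that $N/4\le d\le e$. At a \emph{checkpoint}, if at least $2s$ members are exposed, we remove $2s$ of them and restart with $k+s$ in place of $k$. We call this an \emph{exposure restart}.

Let $H$ be a matrix with $k+2s$ rows and one column per member. For $u\le k$, row $u$ holds the Lagrange coefficients from $P$ to $z_u$. The last $2s$ rows form a Vandermonde matrix, so any $2s$ columns of that part are independent.

The epoch uses random sharings $\alpha^{xy},\beta^{xy}$ for $x\in[d]$ and $y\in[k]$. Their values have size $M_0=2|C|/(dk^2)$, up to padding. Write $\circ$ for the entrywise product, and put
\[
v_j^{xy}=\alpha^{xy}(j)\circ\beta^{xy}(j).
\]
Since the product has degree at most $2e$,
\begin{equation}\label{e:prod}
\alpha^{xy}(z_u)\circ\beta^{xy}(z_u)=\sum_{j\in P}H_{uj}v_j^{xy}\qquad(u\le k).
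\end{equation}
The next procedure computes sharings of such sums over a set $A\subseteq P$.

\paragraph{$\pr{Aggregate}(A)$}
\begin{enumerate}
\item For each $y$, each $j\in A$ draws $G_j^y$ of degree less than $d+e$, uniformly subject to $G_j^y(z_x)=v_j^{xy}$ for all $x$. It signs $G_j^y(i)$ to each member $i$. Let $w_{ji}^y$ be the resulting matrix.
\item For each row $u$ of $H$, each member $i$ shares a polynomial $F_i^u$, drawn uniformly subject to
\[
F_i^u(z_y)=\sum_{j\in A}H_{uj}w_{ji}^y\qquad(y\in[k]).
\]
\item The referee draws $\chi$. From each $i$ it reads all $\chi(F_i^u(z_y))$ and all $\chi(w_{ji}^y)$. Call the latter readings $c_{ji}^y$. It tests $\chi(F_i^u(z_y))=\sum_{j\in A}H_{uj}c_{ji}^y$. Any failure exposes $i$. Then there is a checkpoint.
\item Let $S$ be the first $d+e=N-2s+1$ unexposed members, and let $\mu_{xi}$ be the Lagrange coefficients from $S$ to $z_x$. Each $j\in A$ uses \pr{Prove} to show that $\chi(v_j^{xy})=\sum_{i\in S}\mu_{xi}c_{ji}^y$ for all $x,y$. Any failure exposes $j$. Then there is a checkpoint.
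\item Return the sharings $T^{ux}=\sum_{i\in S}\mu_{xi}F_i^u$.
\end{enumerate}

\paragraph{One Epoch}
\begin{enumerate}
\item Draw all $\alpha^{xy},\beta^{xy}$ with \pr{Rand}.
\item Run $\pr{Aggregate}(P)$, and let $J$ be the set of members now exposed. Run $\pr{Aggregate}(P\setminus J)$. Combine the results, as in Lemma~\ref{l:two}, into sharings $\widehat T^{ux}$ for $u\le k$ with
\begin{equation}\label{e:That}
\widehat T^{ux}(z_y)=\sum_{j\in P\setminus J}H_{uj}v_j^{xy}.
\end{equation}
\item Cut the rows into $N$ equal slices, and make each member the \emph{king} of one slice. In each slice do the following.
\begin{enumerate}
\item Reveal every $\alpha^{xy}$ and $\beta^{xy}$ on $J$ to the king.
\item For each $f$ among the $\alpha^{xy}$, $\beta^{xy}$ and $\widehat T^{ux}$, draw a fresh tuple $(R,R_1,\dots,R_k)$ from \pr{Rand} with $R_h(0)=R(z_h)$ for all $h$. Open $f+R$ to the king.
\item For each such $f$ and each $h\in[k]$, the king shares the degree-zero polynomial $E_h$ with value $(f+R)(z_h)$. If $f=\widehat T^{ux}$, it first adds $\sum_{j\in J}H_{uj}v_j^{xh}$ to this value.
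\item The referee draws $\chi$. Using \pr{Read} and \pr{Prove}, the king shows that each $E_h(0)$ has the fingerprint of the prescribed value. If it fails, drop the slice. Otherwise keep all the sharings $E_h-R_h$.
\end{enumerate}
\item Each party shares a uniform polynomial whose value at $0$ is its input. Draw from \pr{Rand} the masks needed to reveal the outputs on $\{0\}$.
\end{enumerate}

\paragraph{Evaluation} A \emph{triple} consists of three entries $\alpha,\beta,\gamma$ of sharings with $\gamma(0)=\alpha(0)\beta(0)$. Each wire is represented by an affine combination of entries of sharings. Affine gates are local. To multiply wires $f$ and $f'$, take an unused triple. Use \pr{OpenAll} to obtain $\eta=(f-\alpha)(0)$ and $\eta'=(f'-\beta)(0)$. The product wire is $\gamma+\eta\beta+\eta'\alpha+\eta\eta'$. One call to \pr{OpenAll} serves a whole layer. Finally, reveal each output wire on $\{0\}$ to its owner. Evaluation never causes a restart.

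\section{General Circuits - Analysis}\label{s:circA}

\subsection{Correctness}

By Lemma~\ref{l:help}, \pr{Open} is correct, since at least $e+1$ members are honest. So is \pr{OpenAll}, barring the bad event that a wrong message has the right fingerprint. In \pr{Rand}, an equation holds for the tags exactly when it holds for the sharings.

\begin{lemma}\label{l:sign}
After $\pr{Sign}(p,p',w)$, an honest $p'$ passes every read of the matrix it holds. If $p$ is honest, every read that passes gives the true function of $w$. If both are honest, \pr{Publish} is not called.
\end{lemma}
\begin{proof}
If \pr{Publish} is called, use Lemmas~\ref{l:publish} and~\ref{l:help}. If $p$ is honest, then $\rho'$ is hidden and the tag is correct, so the proof of Lemma~\ref{l:help} applies. It remains to consider a corrupt $p$ whose tag differs from the right tag for the matrix of an honest $p'$ by a vector $E\ne0$. The initial read passes only if $U^\top E=0$. The first column of $U$ consists of distinct powers of a fresh random element, so this is a bad event.
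\end{proof}

\begin{lemma}\label{l:agg}
\pr{Aggregate} exposes no honest member, and an exposure restart preserves~\eqref{e:inv}. Suppose $\pr{Aggregate}(A)$ returns, and $J$ is the set of members then exposed. For all $x,y$ there are matrices $\tilde v_j$ with
\[
T^{ux}(z_y)=\sum_{j\in A}H_{uj}\tilde v_j\quad\text{for every row }u,\qquad\tilde v_j=v_j^{xy}\quad\text{for }j\in A\setminus J.
\]
\end{lemma}
\begin{proof}
An honest $i$ passes step 3 by Lemma~\ref{l:sign}. For honest $j$, that lemma gives $c_{ji}^y=\chi(G_j^y(i))$ for all $i\in S$, so the statement in step 4 is true. A restart therefore leaves at most $e+1-k-2s=(e-s)+1-(k+s)$ corrupt members among $2(e-s)+1$.

For the last claim, consider the vector of matrices
\[
\Big(T^{ux}(z_y)-\sum_{j\in A\setminus J}H_{uj}v_j^{xy}\Big)_u .
\]
We must show that it lies, entry by entry, in the span of the columns of $H$ indexed by $A\cap J$. By the checks in steps 3 and 4, its image under $\chi$ does. If the vector itself does not, some linear functional that vanishes on these columns maps it to a matrix $E\ne0$ with $\chi(E)=0$. For each of the at most $4^nn^2$ choices of $(S,J,x,y)$, we can fix $E$ before $\chi$ is drawn. By~\eqref{e:fp}, this bad event has probability at most $4^nn^2(M_0/|\F|)^{2n+1}\le n^2M_0/|\F|$.
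\end{proof}

The second call to \pr{Aggregate} may contain new errors. The first call lets us correct them, so no third call is needed.

\begin{lemma}\label{l:two}
Public linear combinations of the sharings returned by the two calls satisfy~\eqref{e:That}.
\end{lemma}
\begin{proof}
Let the calls return $T$ and $T'$. Let $J'\supseteq J$ be the exposed set after the second, so $|J'|<2s$. Fix $x,y$, and take $\tilde v,\tilde v'$ from Lemma~\ref{l:agg}, with $\tilde v'=0$ on $J$. The difference $\tilde v-\tilde v'$ is supported on $J'$. The last $2s$ rows of $H$, restricted to the columns $J'$, have a left inverse. Applying it to the sharings $T^{ux}-T'^{ux}$ gives sharings $E_j^x$, for $j\in J'$, with $E_j^x(z_y)=\tilde v_j-\tilde v'_j$. The coefficients do not depend on $y$. For $j\in J'\setminus J$ we have $\tilde v_j=v_j^{xy}$. Hence
\[
\widehat T^{ux}=T'^{ux}+\sum_{j\in J'\setminus J}H_{uj}E_j^x
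\]
satisfies~\eqref{e:That}.
\end{proof}

\begin{lemma}\label{l:correct}
If an epoch finishes, every honest party obtains its output of $C$ on the inputs shared in that epoch. These include the true inputs of all honest parties.
\end{lemma}
\begin{proof}
Consider a slice that is kept. Barring a fingerprint collision, which is a bad event, every $E_h(0)$ has its prescribed value. For $f=\alpha^{xy}$ or $\beta^{xy}$, the value of $E_h-R_h$ at $0$ is $f(z_h)$. For $f=\widehat T^{ux}$ it is $\alpha^{xh}(z_u)\circ\beta^{xh}(z_u)$, by~\eqref{e:prod} and~\eqref{e:That}. So each $(x,y,u)$ and each entry of the slice gives a triple. Honest kings keep their slices, so there are at least $dk^2M_0/2\ge|C|$ triples. The claim follows from Lemma~\ref{l:share} and induction on the gates.
\end{proof}

\subsection{Privacy}

Call the following data \emph{released}:
\begin{enumerate}
\item the values at corrupt members of each polynomial shared by an honest party, and of each $G_j^y$ with $j$ honest;
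\item the polynomials opened to kings, and the differences $f-\alpha$ and $f'-\beta$ at multiplication gates;
\item the masked output polynomials opened to corrupt parties.
\end{enumerate}

\begin{lemma}\label{l:view}
Given the released data as they arise, a simulator can generate the adversary's view and the polynomials shared by corrupt dealers.
\end{lemma}
\begin{proof}
In \pr{Share} with a corrupt dealer, all data come from the adversary. The simulator runs the honest parties and the referee itself, and so learns the sharing. In \pr{Share} with an honest dealer, honest members pass the audit, and the final \pr{Combine} passes. Whether a corrupt $j$ passes depends only on its queries, its answers and the released value $f(j)$. \pr{Publish} runs only on released values, so the simulator can run it. By linearity, the simulator knows every sharing at the corrupt members.

A call to \pr{Sign} between honest parties shows only public coins and passing tests. In any other call, the matrix is released or comes from the adversary.

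Every remaining test of an honest party passes. A remaining test of a corrupt party involves only the adversary's inputs to the referee and known data. These data are that party's values of sharings, the polynomials it dealt, the matrices it signed or received, and the polynomials opened to it as king. All other visible messages belong to \pr{Open} or \pr{OpenAll}, and are functions of released polynomials and public coins.

Finally, each bad event depends only on visible coins and on how corrupt parties deviated. So the simulator recognizes the first one and stops.
\end{proof}

\begin{lemma}\label{l:sample}
The released data can be sampled from the corrupt parties' outputs. These outputs are needed only after the last epoch.
\end{lemma}
\begin{proof}
Call a polynomial \emph{free} if it is uniform subject to its values at corrupt members, which the simulator knows.

An input polynomial has $e+1$ coefficients and one prescribed value. A polynomial $G_j^y$ has $d+e$ coefficients and $d$ prescribed values. A polynomial $F_i^u$ has $e+1$ coefficients and $k$ prescribed values. By~\eqref{e:inv}, in each case the values at corrupt members are uniform and independent of all earlier data. Contributions to \pr{Rand} do not depend on inputs. An honest king's $E_h$ is a function of data already released.

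In \pr{Rand}, the corrupt contributions depend on the honest ones only through released values. The Vandermonde columns of $e+1$ honest dealers form an invertible matrix. So the output tuples are independent and uniform, subject to their equations and their values at corrupt members.

Each polynomial opened to a king has its own fresh mask. It is therefore free and independent of all earlier data. In step 3(a) this uses the fact that all members of $J$ are corrupt.

Condition on all data released so far. The $\alpha^{xy}$ and $\beta^{xy}$ are still independent and free. By~\eqref{e:inv}, their values at $z_1,\dots,z_k$ are jointly uniform. Each $R_h$ is uniform subject to its values at $0$ and at corrupt members. Hence the triples are independent of each other and of the inputs, and the first two polynomials of each triple are independent and free. The wires entering a gate depend only on the inputs and on earlier triples. So the two differences at that gate are independent and free.

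Lastly, a masked output polynomial is uniform subject to its values at corrupt members and its value at $0$, which is the output.
\end{proof}

\subsection{Cost}

\begin{lemma}\label{l:epochs}
There are $O(1+\log\log_an)$ epochs. Their total direct cost is $O(an|C|)+\poly(n)\ell$.
\end{lemma}
\begin{proof}
Neither $B$ nor $k$ ever decreases, and $a\le B\le n^2$ and $k\le n$. A dispute restart raises $B$ to at least $2B^{5/4}$, by Lemma~\ref{l:publish}. So there are $O(1+\log\log_an)$ of these.

An exposure restart with $s=\lceil e/4\rceil$ raises $k/e$ by at least $1/4$. This ratio never decreases, and it is at most $2$ while $e\ge1$. So there are $O(1)$ such restarts. Any other exposure restart raises $k$ to at least $k+k^{3/2}a^{1/4}\ge2k$. After $i$ of these, $\log_ak\ge(3/2)^{i-1}/4$. This proves the first claim.

There are at most $n$ epochs, each with $\poly(n)$ calls, so padding costs $\poly(n)\ell$ in total. We ignore it below. Steps 1 and 2 of an epoch produce $2dk$ random sharings, and make $O(N^2k)$ calls to \pr{Sign} and $O(N(k+s))$ calls to \pr{Share}. All have size $M_0=O(|C|/(Nk^2))$. By Lemma~\ref{l:cost}, they cost
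\[
O\left(NK^2|C|\,\frac{k+s}{k^2}\right)=O\left(\frac{NB^{3/4}|C|}{\sqrt k}\right)=O\left(\frac{an|C|}{B^{1/4}\sqrt k}\right).
\]
Steps 3 and 4 share and open $O(|C|)$ entries, at cost $O(NK^2|C|)=O(an|C|/\sqrt B)$.

An epoch that ends in an exposure restart pays only the first amount. Along these epochs $k$ doubles, with $O(1)$ exceptions. Every other epoch pays $O(an|C|/B^{1/4})$, and along those epochs $B$ doubles. Both sums are geometric.
\end{proof}

\subsection{Putting Everything Together}\label{s:together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each epoch and each layer takes $O(1)$ rounds, so Lemma~\ref{l:epochs} gives the round bound.

Evaluation has direct cost $O(n|C|+(D+1)n^2)$ and uses $(D+1)\poly(n)\ell^2$ referee operations. By Lemma~\ref{l:cost}, the epochs use at most $n^{c_0}(|C|/\ell+\ell^3)$ operations, for an absolute constant $c_0$. Choose $\ell=n^{c_0}Q$. Then the referee costs at most $|C|+(D+1)\poly(n,\kappa)$. With Lemma~\ref{l:epochs}, this gives the cost bound. Local computation consists of linear algebra and finding maximum matchings.

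The simulator follows Lemmas~\ref{l:view} and~\ref{l:sample}. After the last epoch, it submits the values at $0$ of the corrupt input sharings, and receives the corrupt outputs. If the committee has shrunk to one member, it submits the inputs sent to that member. By Lemma~\ref{l:correct}, the simulation of the formal execution is exact unless a bad event occurs. There are $\poly(n,\kappa,|C|)$ tests, referee operations and opportunities for a bad event. A union bound, with Lemma~\ref{l:formal} and Theorem~\ref{thm:ref}, gives the stated error.
\end{proof}

If each epoch consists of one call to \pr{Share}, and reconstruction uses \pr{Open}, the same proof gives verifiable secret sharing of $m$ bits. The sharing phase takes $O(1+\log\log_an)$ rounds and costs $O(anm)+\poly(n,\kappa)$ bits.

\section{A Lower Bound}\label{s:lower}

Notation in this section is independent of the preceding four. Let $n=2t+1$. Fix an $r$-round protocol, and give the parties independent random inputs. One party is the \emph{dealer}. Its input includes a value $x$, uniform on a set of size $2^m$ with $m\ge n$. Assume that the cost is at most $anm$ bits, where $a\ge1$.

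\subsection{The Adversary}

Place the parties at the \emph{left} positions $-1,\dots,-(t+1)$ and the \emph{right} positions $1,\dots,t$. The dealer is at $-(t+1)$, and the others are placed by a uniformly random bijection $\pi$. The party at $-1$ is the \emph{median}. Fix integers $t=h_0\ge h_1\ge\dots\ge h_r\ge1$.

All parties follow the protocol, with one exception. In round $i$, every private message from a position less than $-h_i$ to a position greater than $h_i$ is dropped. This execution has two explanations, each with $t$ corrupt parties.
\begin{itemize}
\item[] \emph{Right explanation.} The right parties are corrupt. They receive these messages and ignore them. Let $V^*$ be their full view, including the ignored messages.
\item[] \emph{Left explanation.} The left parties other than the median are corrupt, and they withhold these messages.
\end{itemize}
Every party is honest in one explanation. So the expected cost of all messages, dropped or not, is at most $2anm$.

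Let $V_p^i$ be the view at position $p$ after round $i$. It consists of the input, the random tape, the broadcasts and the delivered messages. Let $X_p^i$ list all private messages addressed to $p$ in round $i$, including dropped ones. A set as a subscript denotes a tuple, and $V_+^i$ denotes the views of all right parties. Put $W_i=\{-h_i,\dots,-1\}$. \emph{All entropies are conditioned on $\pi$.}

We will choose integers $k_i$ with $h_i\le k_i\le h_{i-1}$. Define
\[
Z_i=\Big(V_+^i,\ (X_p^j)_{j\le i,\ h_j<p\le k_j}\Big),\qquad
\delta_i=\Ent(V_{-1}^i\mid Z_i)-\frac1{h_i}\Ent(V_{W_i}^i\mid Z_i).
\]
Thus $Z_i$ is a function of $V^*$. The number $\delta_i$ measures the correlation per party in $W_i$, given $Z_i$. By independence, $\delta_0=0$.

We use two facts repeatedly. The first is \emph{symmetry}. Permuting the parties at positions $p$ with $|p|\le h_{i-1}$ does not change which messages are dropped before round $i$. So it does not change any party's view before round $i$, or the messages generated in round $i$. Since $\pi$ is uniform, joint entropies of $x$, the $V_p^{i-1}$ and the $X_p^j$ with $j\le i$ are invariant under permuting these indices.

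The second is \emph{concavity}. If the joint entropies of $Y_1,Y_2,\dots$ given $Z$ are invariant under permutations, then $\Ent(Y_{j+1}\mid Y_1,\dots,Y_j,Z)$ is nonincreasing in $j$. Hence so is $\Ent(Y_1,\dots,Y_j\mid Z)/j$.

\subsection{One Round Creates Little Correlation}

\begin{lemma}\label{l:round}
Let $q\ge1$ be an integer with $(q+1)h_i\le h_{i-1}$, and let $A=3anm/h_{i-1}$. There is a choice of $k_i$ such that
\[
\delta_i\le\delta_{i-1}+\frac Aq+\frac{(q+1)h_iA}{h_{i-1}}+\frac{5am}{h_i}.
\]
\end{lemma}
\begin{proof}
Write $h=h_i$, $W=W_i$, $Z=Z_{i-1}$, $O_p=V_p^{i-1}$, $X_p=X_p^i$ and $Y_p=(O_p,X_p)$. Let $B$ list the broadcasts of round $i$.

A list of at most $n$ strings of total length $l$ has a prefix-free encoding with at most $2l+n$ bits. So the $2h_{i-1}$ entropies $\Ent(X_p)$ with $|p|\le h_{i-1}$ sum to at most $4anm+n^2\le5anm$. They are equal by symmetry, so each is at most $A$. Since broadcasts count $n$ times, we also have $\Ent(B)\le4am+n\le5am$.

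\paragraph{Choosing $k_i$} Let $F(j)=\Ent(X_{[j]}\mid Z)$ and $f(j)=F(j+1)-F(j)$. By concavity, $f(j)$ is nonincreasing for $0\le j<h_{i-1}$, and it lies in $[0,A]$. So some $k\in\{h,2h,\dots,qh\}$ has $f(k)-f(k+h-1)\le A/q$. For this $k$,
\begin{equation}\label{e:flat}
F(k+h)-F(k)\ge h\,(f(k)-A/q).
\end{equation}
Set $k_i=k$ and $Z'=(Z,X_{[k]})$.

\paragraph{One party} In $\Ent(X_{-1}\mid O_{-1},Z')$, delete $O_{k+1}$ from the condition. Then exchange the positions $-1$ and $k+1$. The result is $f(k)$. Therefore
\begin{equation}\label{e:one}
\Ent(Y_{-1}\mid Z')\le\Ent(O_{-1}\mid Z)+f(k).
\end{equation}

\paragraph{All of $W$} Exchange $W$ with $\{k+1,\dots,k+h\}$. This preserves the collection $(Z,O_W)$, so
\[
\Ent(X_W,X_{[k]}\mid Z,O_W)=\Ent(X_{[k+h]}\mid Z,O_W).
\]
By the chain rule,
\begin{equation}\label{e:all}
\Ent(Y_W\mid Z')=F(k+h)-F(k)+\Ent(O_W\mid Z,X_{[k+h]}).
\end{equation}
By concavity within $W_{i-1}$,
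\begin{equation}\label{e:han}
\frac{\Ent(O_W\mid Z,X_{[k+h]})}{h}\ge\frac{\Ent(O_{W_{i-1}}\mid Z,X_{[k+h]})}{h_{i-1}}\ge\frac{\Ent(O_{W_{i-1}}\mid Z)-(q+1)hA}{h_{i-1}}.
\end{equation}
For any variable $U$, let $\Phi(U)=\sum_{p\in W}\Ent(Y_p\mid U)-\Ent(Y_W\mid U)$. Combining \eqref{e:flat}--\eqref{e:han} gives
\[
\frac{\Phi(Z')}{h}\le\delta_{i-1}+\frac Aq+\frac{(q+1)hA}{h_{i-1}}.
\]

\paragraph{The remaining messages} For $p\in W$, let $c_p$ list the messages from $p$ to the right parties in round $i$. Given $\pi$, it is a function of $O_p$. So conditioning on $c_W$ lowers the sum in $\Phi(Z')$ by at least $\sum_p\Ent(c_p\mid Z')$. It lowers the subtracted term by exactly $\Ent(c_W\mid Z')$, which is no larger. Thus $\Phi(Z',c_W)\le\Phi(Z')$. Conditioning on $B$ raises $\Phi$ by at most $\Ent(B)\le5am$.

Finally, $(Z',c_W,B)$ and $Z_i$ determine each other. Indeed, a right party at $p\le h$ receives $X_p$ and $B$. A right party at $p>h$ receives $B$, its part of $c_W$, and messages from right parties, which are functions of $Z$. Also $V_p^i=(Y_p,B)$ for $p\in W$. Hence $\delta_i=\Phi(Z',c_W,B)/h$.
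\end{proof}

\begin{lemma}\label{l:main}
Let $b=\lceil690ra\rceil$, and suppose $b^{3^r}\le n$. There is a choice of $h_1,\dots,h_r$ such that
\[
\Inf(x;V_{-1}^r,V_+^r)\le\Inf(x;V^*)+m/10.
\]
\end{lemma}
\begin{proof}
Let $u_i=nb^{1-3^i}$, and set $h_i=\lfloor u_i\rfloor$ for $i\ge1$. Then $u_i/3\le h_i\le u_i$ for $0\le i\le r$, and $h_r\ge b$. In round $i$ take $q=b^{3^{i-1}}$, so that $u_{i-1}=nb/q$ and $u_i=u_{i-1}/q^2$. This gives
\[
\frac{(q+1)h_i}{h_{i-1}}\le\frac6q\le1,\qquad A\le\frac{9amq}b.
\]
By Lemma~\ref{l:round}, $\delta_i\le\delta_{i-1}+68am/b$. By symmetry in $W_r$ and subadditivity,
\begin{align*}
\Inf(x;V_{-1}^r\mid Z_r)&\le\Ent(V_{-1}^r\mid Z_r)-\frac1{h_r}\Ent(V_{W_r}^r\mid Z_r,x)\\
&\le\delta_r+\frac m{h_r}\le\frac{69ram}b\le\frac m{10}.
\end{align*}
The variable $Z_r$ contains $V_+^r$ and is a function of $V^*$, so the chain rule finishes the proof.
\end{proof}

\subsection{Putting Everything Together}

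We use a standard continuity bound~\cite{Winter}. If two distributions of $(x,V)$ are $\varepsilon$-close and $x$ has at most $2^m$ values, then their values of $\Ent(x\mid V)$ differ by at most $2\varepsilon m+2$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\varepsilon=1/100$. In both parts we suppose that the cost is at most $anm$ bits and that $b^{3^r}\le n$, and we derive a contradiction. In both parts, privacy in the right explanation makes $(x,V^*)$ $\varepsilon$-close to an independent pair. So $\Inf(x;V^*)\le2\varepsilon m+2\le m/10$, and Lemma~\ref{l:main} gives
\begin{equation}\label{e:small}
\Inf(x;V_{-1}^r,V_+^r)\le m/5.
\end{equation}

\paragraph{Secret sharing} Let $x$ be the secret. Run the sharing phase as above, and then reconstruct with no dropped messages. In the right explanation the dealer and the median are honest, so the median outputs $x$ except with probability $\varepsilon$. In the left explanation the honest views are $(V_{-1}^r,V_+^r)$, and they determine the median's output except with probability $\varepsilon$. By Fano's inequality, the left side of~\eqref{e:small} is at least $(1-2\varepsilon)m-1$. This is a contradiction.

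\paragraph{The circuit} The dealer holds a matrix $x\in\F^{n^2\times2L}$. Every party holds a polynomial of degree at most $t$ with coefficients in $\F^{2L}$. Let $G$ be the sum of these polynomials. Identify the parties with distinct nonzero field elements. Party $j$ receives $G(j)$, and the dealer also receives $xG(0)$.

This is a circuit of depth one and size $\Theta(n^2L)$. Here $m=2n^2L\log|\F|=\Theta(|C|\log|\F|)$, so passing from $an|C|$ elements to $anm$ bits only changes the constant $c$. Let all inputs be uniform. The outputs of the right parties do not depend on $x$, so~\eqref{e:small} holds.

Let $\sigma$ be the median's output, and let $V_-$ be the views of the other left parties. Let $\Gamma$ consist of all broadcasts and all messages delivered between those $t$ parties and the rest. Then $\Gamma$ is a function of $V_-$, and also of $(V_{-1}^r,V_+^r)$. Given $\pi$ and $\Gamma$, the variables $V_-$ and $\sigma$ are independent, by the rectangle property of two-party transcripts.

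In the right explanation all $t+1$ left parties are honest. Except with probability $\varepsilon$, the dealer's extra output is $x$ times the interpolation at $0$ of their outputs. The Lagrange coefficient of $\sigma$ is nonzero. So there is a function $y$ of $V_-$ with $\Pr[x\sigma=y]\ge1-\varepsilon$.

Draw $\sigma_1,\dots,\sigma_L$ independently from the law of $\sigma$ given $(\pi,\Gamma)$. For each $j$, the tuple $(V_-,\sigma_1,\dots,\sigma_j)$ has the same law as $(V_-,\sigma_1,\dots,\sigma_{j-1},\sigma)$. We claim that
\[
\Pr[\sigma\in\mathrm{span}(\sigma_1,\dots,\sigma_{j-1})]\le2\varepsilon.
\]
In the left explanation, this span can be sampled from the adversary's view, and $\sigma$ is an honest output. So it suffices to bound the probability by $\varepsilon$ in the ideal process. There $\sigma$ is uniform given the simulator's inputs, its coins and its $t$ values of $G$. Its only other information is the dealer's extra output, which has at most $|\F|^{n^2}$ values. Each span has codimension at least $L$. So the probability is at most $|\F|^{n^2-L}\le\varepsilon$, as claimed.

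Call $j$ \emph{good} if $x\sigma_j=y$ and $\sigma_j$ is outside the span of the earlier samples. The expected number of good indices is at least $(1-3\varepsilon)L$. Given the samples, the vector $y$ and the set of good indices, each good index imposes $n^2$ new independent linear equations on $x$. The samples are independent of $x$ given $(\pi,\Gamma)$. Therefore
\[
\Ent(x\mid\Gamma)\le n^2\log|\F|+L+m-(1-3\varepsilon)Ln^2\log|\F|.
\]
The first two terms are at most $m/36$ and $m/18$, and the last is $0.485m$. So $\Inf(x;\Gamma)\ge0.4m$, which contradicts~\eqref{e:small}.
\end{proof}

\section{Some Additional Remarks}\label{s:remarks}

\subsection*{Expected Rounds}

Suppose a protocol has error at most $1/200$ and takes $r$ rounds in expectation against every adversary. Stopping it after $200r$ rounds gives error at most $1/100$, by Markov's inequality. So the bound $\Omega(\log\log_an)$ also holds for expected rounds.

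\subsection*{Scope of the Bounds}

The adversary in Section~\ref{s:lower} only omits or ignores messages. The proof uses the exact threshold $n=2t+1$ and the absence of correlated setup. As in~\cite{DLN}, a constant fraction of the gates in the hard circuit are inputs. Thus Theorem~\ref{thm:lower} does not exclude a protocol with $O(D)$ rounds that pays $O(n)$ per multiplication and much more per input. It also makes no claim that the term $D$ is necessary.

Theorem~\ref{thm:upper} concerns the amortized cost of large circuits over large fields. Its additive term is a large polynomial, and unlike that of~\cite{GSZ}, it grows with $D$.

\section{Conclusion}\label{s:conc}

With a bare honest majority, guaranteed output delivery at cost $O(an)$ per gate has a round overhead of $\Theta(1+\log\log_an)$. In particular, linear communication and $O(D)$ rounds cannot both be achieved, although they can when the parties are allowed to abort.

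Three questions remain. Can the additive cost be made independent of the depth? Does the upper bound hold with $O(n)$ bits per gate for Boolean circuits? And how does the tradeoff change for $n=2t+s$ as the margin $s$ grows?

\end{document}
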